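\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}

\title{Almost all graphs are $F$-irregular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The $F$-degree of a vertex counts the copies of a graph $F$ through it, and a graph is $F$-irregular if no two of its vertices have the same $F$-degree. Such graphs were recently shown to exist whenever $F$ has at least two edges. We prove that almost all graphs are $F$-irregular if and only if $F$ has at least three edges and is not a triangle, isolated vertices being ignored. For connected $F$ of order $k\ge3$, two given vertices of a random graph have the same $F$-degree with probability $n^{3/2-k+o(1)}$. We also show that $2^{n^2/2-o(n^2)}$ connected graphs of order $n$ are irregular for all admissible patterns of bounded order at once, for both ordinary and induced copies. This proves a conjecture of Dovzhenok, Lukashenko, Mikhalev and Filiuta on induced copies.
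\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Every graph with more than one vertex has two vertices of equal degree. Chartrand, Holbert, Oellermann and Swart~\cite{chos} asked whether this persists when edges are replaced by a larger pattern $F$. The \emph{$F$-degree} $d_F(v)$ of a vertex $v$ in a host $G$ is the number of subgraphs of $G$ that contain $v$ and are isomorphic to $F$. The host is \emph{$F$-irregular} if $d_F$ is injective. It is \emph{$[F]$-irregular} if the same holds when only induced copies are counted. The conjecture of~\cite{chos} was that each connected $F$ of order at least three has a nontrivial $F$-irregular host.

Schreib~\cite{schreib} proved this conjecture, citing~\cite{chos} for complete $F$. Independently, Dovzhenok and Filuta~\cite{df} obtained infinitely many hosts for each such $F$. Dovzhenok~\cite{disconnected} extended this to disconnected patterns with at least two edges, and Zhang~\cite{zhang} found regular hosts of every large degree for each connected pattern other than a star. Hosts that serve several paths at once appear in~\cite{rooted}. For induced copies, Dovzhenok, Lukashenko, Mikhalev and Filiuta~\cite{induced} settled paths, and conjectured that every connected $F$ of order at least three has infinitely many $[F]$-irregular hosts.

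All these hosts are specially built. Horn, Pfender and Tait~\cite{hpt} asked, for cliques, whether irregularity is typical. Their announcement states no answer, and we know of no published one. Theorem~\ref{thm:main} answers the question for every pattern. As usual, $G(n,p)$ is the random graph on $n$ vertices with independent edges of probability $p$, so $p=1/2$ gives the statement about almost all graphs.

\begin{theorem}
\label{thm:main}
Fix a graph $F$ and $0<p<1$.
\begin{enumerate}
\item[(i)] If $F$ has at least three edges, and deleting its isolated vertices does not leave $K_3$, then $G(n,p)$ is $F$-irregular with probability at least $1-n^{-1/2+o(1)}$. For every other $F$ this probability tends to $0$.
\item[(ii)] If $F$ is connected of order $k\ge3$, then two given vertices of $G(n,p)$ have equal $F$-degree with probability $n^{3/2-k+o(1)}$.
\end{enumerate}
\end{theorem}

Thus $P_3$, $K_3$ and $2K_2$ are essentially the only patterns whose irregular hosts exist but are rare. The second theorem covers these as well, and it treats all patterns together.

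\begin{theorem}
\label{thm:all}
Fix $h\ge3$. There are $2^{n^2/2-o(n^2)}$ pairwise non-isomorphic connected graphs of order $n$, each of which is $F$-irregular for every $F$ with at most $h$ vertices and at least two edges, and $[F]$-irregular for every $F$ with between $3$ and $h$ vertices. In particular, such graphs exist for every sufficiently large $n$.
\end{theorem}

No pattern of order at most $h$ can be added to either list, since for the omitted patterns equal degrees force equal counts. Theorem~\ref{thm:all} contains the existence theorems of~\cite{schreib,df,disconnected}, and it proves the conjecture of~\cite{induced}, even for disconnected patterns. A ``super-strong conjecture'' on ``hyper-irregular'' graphs is posed in~\cite{diameter}. We understand it to ask for infinitely many hosts serving all connected patterns of orders $3,\dots,h$, and in that form it also follows. We do not obtain regular hosts, so the theorem of~\cite{zhang} is not implied.

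Section~\ref{sec:joint} bounds the probability that all small coloured subgraph counts take prescribed values. Section~\ref{sec:levels} counts the values that make two $F$-degrees equal, and Section~\ref{sec:exceptions} treats the three exceptions. For Theorem~\ref{thm:all} we use a random graph with graded edge probabilities, in which only boundedly many pairs of vertices are nearly tied (Section~\ref{sec:graded}). Adding a bounded number of edges then breaks every tie (Section~\ref{sec:patch}).

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and $|F|$ is the order of $F$. The host $G$ has vertex set $\{1,\dots,n\}$ with $n$ large, its degrees are $d(v)$, and $X_{ab}$ is the indicator of the edge $ab$. Implicit constants may depend on $p$, the patterns and other fixed parameters, and $c$ denotes a small positive constant. An event is \emph{overwhelming} if it has probability $1-O(n^{-A})$ for every $A$.

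Write $\partial_eZ$ for the change in $Z$ when the variable $X_e$ goes from $0$ to $1$. Let $Z$ be a polynomial of bounded degree in independent $0$--$1$ variables whose means are bounded away from $0$ and $1$. The Poincar\'e inequality and hypercontractivity~\cite[Chapters 8 and 10]{odonnell} give
\begin{equation}
\label{eq:tools}
\Var Z\le\sum_e\EE(\partial_eZ)^2,\qquad \|Z\|_L\le C_L\|Z\|_2\quad(L\ge2).
\end{equation}
By Markov's inequality, $|Z|\le n^{\eps}\|Z\|_2$ is therefore overwhelming for each fixed $\eps>0$.

A \emph{pattern function} of order $k$ is an isomorphism-invariant function $f$ on graphs with $k$ vertices. Put $d_f(v)=\sum_S f(G[S])$, summed over the $k$-sets $S$ that contain $v$. We get $d_F$ when $f$ counts copies of $F$, and its induced version when $f$ is the indicator of being isomorphic to $F$. We regard $f$ as a multilinear polynomial in the edge indicators and expand it as
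\[
f=\sum_K\hat f(K)\chi_K,\qquad \chi_K=\prod_{e\in K}(X_e-p).
\]
Here $K$ ranges over edge sets, which we identify with graphs without isolated vertices. If $f$ counts copies of $F$, then $\hat f(K)>0$ exactly when $F$ contains a copy of $K$.

For distinct vertices $u,v$ put $W=V(G)\setminus\{u,v\}$ and $H=G[W]$. For $a\in W$ put $x_a=X_{ua}$, $y_a=X_{va}$ and $z_a=x_a-y_a$. Sets containing both $u$ and $v$ cancel, so
\begin{equation}
\label{eq:D}
D=D_{uv}:=d_f(u)-d_f(v)=\sum_{\substack{T\subset W\\|T|=k-1}}\bigl(f(G[T+u])-f(G[T+v])\bigr).
\end{equation}
A derivative of $D$ in $x_a$ or $y_a$ is $O(n^{k-2})$. An iterated derivative in pairs of $W$ that cover $j$ vertices is $O(n^{k-1-j})$.

When $f$ counts copies of $F$, the quantity $D$ is the number of copies in $G-v$ minus the number in $G-u$. Adding $i$ isolated vertices to $F$ thus multiplies $D$ by $\binom{n-1-|F|}{i}>0$; compare~\cite[Theorem 2.1]{disconnected}. For ordinary copies we may therefore assume that $F$ has no isolated vertices. A pattern with at most one edge has no large irregular host, because two vertices have equal degree.

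\section{A joint bound for subgraph counts}
\label{sec:joint}

Fix a colouring of $W$ with four colours, each used at least $cn$ times, and let $H$ have independent edges of probability $p$. A \emph{type} is an isomorphism class of vertex-coloured graphs without isolated vertices. For a type $J$ put
\[
Z_J=\sum_K\prod_{e\in K}X_e,\qquad Y_J=\sum_K\chi_K,
\]
where $K$ ranges over the copies of $J$ in the coloured complete graph on $W$. The $Y_J$ are coloured versions of Janson's graph factors~\cite{janson}. The $\chi_K$ are orthogonal, so $\|Y_J\|_2=O(n^{|J|/2})$.

List the connected types by increasing order and, within each order, by increasing number of edges. Those of order $j$ form \emph{level $j$}. Let $Y^{(j)}$ and $Z^{(j)}$ be the vectors indexed by level $j$, and put $Y^{(<j)}=(Y^{(2)},\dots,Y^{(j-1)})$.

\begin{lemma}
\label{lem:triangular}
If $J$ has order less than $j$, or is disconnected of order $j$, then $Y^{(<j)}$ determines $Z_J$ and $Y_J$. Moreover, $Y^{(j)}$ is a unitriangular linear image of $Z^{(j)}$ plus a function of $Y^{(<j)}$. Hence, for fixed $Y^{(<j)}$, distinct values of $Y^{(j)}$ are at distance at least $1$ in the maximum norm.
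\end{lemma}

\begin{proof}
We use induction on $j$, which covers the types of smaller order. If $J$ is disconnected, the product of the counts of its components is a positive multiple of $Z_J$ plus a combination of counts of smaller order, arising from overlaps. This determines $Z_J$. For any $J$, expanding the products $\chi_K$ writes $Y_J-Z_J$ as a constant plus a combination of the $Z_{J'}$ with $J'$ a proper subgraph of $J$. Such a $J'$ lies on level $|J|$ only if $J$ is connected and $J'$ precedes it. This proves the first two claims, and the third follows because $Z^{(j)}$ is integral.
\end{proof}

For uncoloured graphs, Sah, Sawhney and Zhu~\cite{ssz} proved a joint local limit theorem, which is sharper than the next lemma. We need colours but only an upper bound, and this allows a short proof. Its two main devices, decoupling and Taylor expansion of a small remainder, come from the work of Berkowitz~\cite{berkowitz} and of Sah and Sawhney~\cite{ss}.

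\begin{lemma}
\label{lem:joint}
Fix $r\ge2$ and $0<\eps<1$, and let $Y=(Y^{(2)},\dots,Y^{(r)})$ be indexed by $J_1,\dots,J_d$. For large $n$ and every vector $y^*$,
\[
\PP(Y=y^*)\le n^{\eps}\prod_{i=1}^dn^{-|J_i|/2}.
\]
\end{lemma}

\begin{proof}
Put $\psi(x)=\exp(2\pi\mathrm i x)$. The Fej\'er kernel $\int_{-1/2}^{1/2}2(1-2|t|)\psi(tx)\,dt$ is nonnegative and equals $1$ at $x=0$. Hence
\[
\PP(Y=y^*)\le2^d\int_{[-1/2,1/2]^d}|\EE\psi(t\cdot Y)|\,dt.
\]
Put $\eps_i=\eps/(2di)$. The box in which $|t_i|<n^{-|J_i|/2+\eps_i}$ for all $i$ has volume at most $2^dn^{\eps/2}\prod_in^{-|J_i|/2}$. So it suffices to show that, outside this box, the integrand is uniformly $O(n^{-A})$ for every $A$.

Let $i$ be the last index with $|t_i|\ge n^{-|J_i|/2+\eps_i}$, and put $J=J_i$, $j=|J|$ and $\tau=t_i$. With $c_0$ a small constant, define
\[
M=\lceil\log^2n\rceil,\qquad s=\max\bigl(1,\lfloor(c_0/|\tau|)^{2/j}\rfloor\bigr)\le n^{1-2\eps_i/j}.
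\]
Choose disjoint $s$-sets $V_a^g\subset W$ for $a\in V(J)$ and $1\le g\le M$, where $V_a^g$ has the colour of $a$. For $ab\in E(J)$, let $E_{ab}$ consist of the pairs joining $V_a^g$ to $V_b^g$ for some $g$. Take two independent copies $X^0,X^1$ of the variables in each $E_{ab}$. Let $\nabla$ be the composition, over $ab\in E(J)$, of the operations ``value with $X^0$ on $E_{ab}$ minus value with $X^1$ on $E_{ab}$''. One application of Cauchy--Schwarz for each edge of $J$ gives
\begin{equation}
\label{eq:decouple}
|\EE\psi(t\cdot Y)|^{2^{|E(J)|}}\le\EE\psi\bigl(\nabla(t\cdot Y)\bigr).
\end{equation}

The functions $\nabla\chi_K$ are orthogonal, and $\nabla\chi_K=0$ unless $K$ meets every $E_{ab}$. Such a $K$ has a vertex in $\bigcup_gV_a^g$ for each $a$. If it has no other vertices, then all its vertices have the same index $g$, because $J$ is connected, and $K$ contains the corresponding copy of $J$. So the types preceding $J$ contribute nothing, and
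\[
\nabla(t\cdot Y)=\tau\sum_{g=1}^MS_g+R,\qquad
S_g=\sum_{(w_a)\in\prod_aV_a^g}\ \prod_{ab\in E(J)}\bigl(X^0_{w_aw_b}-X^1_{w_aw_b}\bigr),
\]
where $R$ comes from the later types. A later type $J'$ has $O((Ms)^jn^{|J'|-j})$ copies that meet every $E_{ab}$. Thus $R=0$ if $i=d$, and otherwise the choice of $i$ gives
\begin{equation}
\label{eq:remainder}
\|R\|_2=O\bigl(n^{\eps_{i+1}}(Ms/n)^{j/2}\bigr)=O\bigl(M^{j/2}n^{\eps_{i+1}-\eps_i}\bigr)=O(n^{-c}).
\end{equation}

The $S_g$ are independent and symmetric. They satisfy $\EE S_g^2=q_0s^j$, where $q_0=(2p(1-p))^{|E(J)|}\le1/2$, and $\EE S_g^4=O(s^{2j})$ by \eqref{eq:tools}. We claim that
\begin{equation}
\label{eq:gadget}
0\le\EE\psi(\tau S_g)\le1-c.
\end{equation}
If $|\tau|\le c_0$, then $2^{-j}c_0^2\le\tau^2s^j\le c_0^2$, and for small $c_0$ the claim follows from $1-x^2/2\le\cos x\le1-x^2/2+x^4/24$. If $c_0<|\tau|\le1/2$, then $s=1$ and the expectation equals $1-q_0(1-\cos2\pi\tau)$.

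Now replace $\psi(R)$ by its Taylor polynomial of degree $L-1$. By \eqref{eq:tools} and \eqref{eq:remainder}, this changes the right side of \eqref{eq:decouple} by $O(n^{-cL})$. The Taylor polynomial is a combination of monomials of bounded degree in the $0$--$1$ variables, with coefficients of total absolute value $n^{O(1)}$. Each monomial shares variables with only boundedly many $S_g$, and the other $S_g$ factor out of the expectation. By \eqref{eq:gadget}, the total is at most $n^{O(1)}(1-c)^{M-O(1)}$. This is smaller than every fixed power of $n$, and $L$ is arbitrary.
\end{proof}

\section{Comparisons level by level}
\label{sec:levels}

Let $G=G(n,p)$ and let $f$ have order $k\ge3$. Fix $u,v$ and give $a\in W$ the colour $(x_a,y_a)$. Call the colouring \emph{typical} if each class has size within $n^{2/3}$ of its mean; this is overwhelming. Given the colouring, $D$ is a polynomial in $H$ that is invariant under colour-preserving permutations. Hence
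\begin{equation}
\label{eq:expand}
D=c_\emptyset+\sum_{|J|\le k-1}c_JY_J,\qquad c_J=O(n^{k-1-|J|}),
\end{equation}
where the sum is over all types. Let $R_j$ be the part of the sum with $|J|>j$. Then
\begin{equation}
\label{eq:tail}
\|R_j\|_2=O\bigl(n^{k-1-(j+1)/2}\bigr).
\end{equation}

For $1\le j\le k-1$, call $j$ \emph{active} if $\hat f(C)\ne0$ for some connected graph $C$ of order $j+1$. Call $r\ge2$ \emph{terminal} if, for every typical colouring, $D=\ell\cdot Y^{(r)}+b$, where the number $b$ and the nonzero vector $\ell$ are functions of $Y^{(<r)}$.

\begin{lemma}
\label{lem:count}
If $k-1$ is active, then it is terminal. If $r$ is terminal and $m$ of the numbers $1,\dots,r-1$ are active, then
\[
\PP(D=0)\le n^{-(r+m)/2+o(1)}.
\]
\end{lemma}

\begin{proof}
Fix a typical colouring and a small $\eps>0$. Suppose that $j\ge2$ is active, with witness $C$. Delete a vertex that does not disconnect $C$, and place the remaining graph $K$ on a $j$-set $S\subset W$. Let $K_B$ be $K$ with a new vertex joined to $B\subset S$, and put
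\[
g(x_S)=\sum_{B\subset S}\hat f(K_B)\prod_{a\in B}(x_a-p).
\]
The sums of $x_a-p$ and of $y_a-p$ over $W$ are $o(n)$. So by \eqref{eq:D} the coefficient of $\chi_K$ in $D$ is
\[
\binom{n-2-j}{k-1-j}\bigl(g(x_S)-g(y_S)+o(1)\bigr).
\]
The function $g$ is not constant, since $\hat f(C)\ne0$, and every colouring of $S$ occurs. Therefore
\begin{equation}
\label{eq:large}
|c_J|\ge cn^{k-1-j}\quad\text{for some type $J$ on level $j$}.
\end{equation}
For $j=k-1$, this and Lemma~\ref{lem:triangular} prove the first claim.

With overwhelming probability over $H$, we have $|Y_J|\le n^{|J|/2+\eps}$ and $|R_j|\le n^{k-1-(j+1)/2+\eps}$ for all $J$ and $j$ in question. We count the values of $Y=(Y^{(2)},\dots,Y^{(r)})$ that are compatible with these bounds and with $D=0$. Let $d_j$ be the number of types on level $j$, and put $B_j=n^{j/2+\eps}$. Once $Y^{(<j)}$ is fixed, Lemma~\ref{lem:triangular} leaves $O(B_j^{d_j})$ values of $Y^{(j)}$.

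Suppose that $Y^{(j)}$ is also confined to a slab $|\ell\cdot Y^{(j)}+b|\le w\|\ell\|_\infty$ with $\ell\ne0$. Then it has only $O(B_j^{d_j-1}(1+w))$ values. Indeed, restrict to a unit cube all coordinates except one that maximizes $|\ell_J|$; that coordinate then lies in an interval of length $O(1+w)$.

If $2\le j<r$ is active, then $D=0$, \eqref{eq:expand}, \eqref{eq:large} and Lemma~\ref{lem:triangular} give such a slab with $w=O(n^{(j-1)/2+\eps})$. This saves a factor $n^{1/2}$. For $j=r$ we have a slab with $w=0$, which saves a factor $n^{r/2}$. Let $m'$ be the number of active $j$ with $2\le j<r$. Multiplying the count by the bound of Lemma~\ref{lem:joint} shows that, given the colouring, $D=0$ has probability at most $n^{-(r+m')/2+O(\eps)}$.

Suppose finally that $1$ is active. We have $c_\emptyset=\phi(\sum x_a)-\phi(\sum y_a)$, where $\phi(i)$ is the expectation of $\sum_Tf(G[T+u])$ given that $u$ has $i$ neighbours in $W$. For $i=pn+O(n^{2/3})$,
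\[
\phi(i+1)-\phi(i)=\binom{n-3}{k-2}\bigl(\hat f(K_2)+o(1)\bigr).
\]
Thus $D=0$ and $|R_1|\le n^{k-2+\eps}$ force
\begin{equation}
\label{eq:degrees}
d(u)-d(v)=O(n^{\eps}).
\end{equation}
This event depends only on the colouring and has probability $O(n^{\eps-1/2})$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

For a disconnected pattern, $k-1$ is not active and the terminal level is lower. Define the \emph{rank} of a graph as its order minus its number of components.

\begin{lemma}
\label{lem:rank}
If $f$ counts copies of a graph $F$ that has no isolated vertices and has rank $r\ge3$, then $r$ is terminal.
\end{lemma}

\begin{proof}
Write $H+u$ for $G-v$ and $H+v$ for $G-u$. M\"obius inversion~\cite[Chapter 5]{lovasz} gives
\[
|\Aut F|\,D=\sum_\pi\mu(\pi)\bigl(\hom(F/\pi,H+u)-\hom(F/\pi,H+v)\bigr).
\]
Here $\pi$ ranges over the partitions of $V(F)$ into independent sets, and $\mu(\pi)$ is nonzero with sign $(-1)^{k-|\pi|}$. Each quotient $F/\pi$ has rank at most $r$ and no isolated vertex, and $\hom$ is multiplicative over components.

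For connected $C$, write $\hom(C,H+u)=\hom(C,H)+h_u(C)$. Classifying the maps by the preimage of $u$ shows that $h_u(C)$ is a polynomial in the sizes of the colour classes and the $Z_J$ with $J$ connected and $|J|<|C|$.

Suppose that every component of $F/\pi$ has order at most $r$. At most one has order exactly $r$, as $2(r-1)>r$. So the term of $\pi$ involves no level above $r$ and is affine in $Z^{(r)}$. It depends on $Z^{(r)}$ only through some $\hom(C,H)$, which ignores the colours.

Otherwise $F/\pi$ is a connected graph $C$ of order $r+1$. Such $\pi$ exist, since we may identify one vertex from each component, and they all have the same sign. The term of $\pi$ is $\mu(\pi)(h_u(C)-h_v(C))$. It is again affine in $Z^{(r)}$, and level $r$ enters only through injective maps.

Take one such $C$, and delete a vertex to leave a connected graph $J$. Let $J_{10}$ and $J_{00}$ be $J$ with all vertices coloured $(1,0)$ and $(0,0)$, respectively. Their counts have equal coefficients in every term of the first kind. In a term of the second kind, neither count occurs in $h_v$, and $Z_{J_{00}}$ does not occur in $h_u$. The coefficient of $Z_{J_{10}}$ in $h_u$ is nonnegative, and it is positive for the chosen $C$. So the two counts have different coefficients in $D$, whatever the lower levels are. By Lemma~\ref{lem:triangular}, $r$ is terminal.
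\end{proof}

We can now prove Theorem~\ref{thm:main}(ii). If $F$ is connected, then $1,\dots,k-1$ are all active, and Lemma~\ref{lem:count} with $r=k-1$ and $m=k-2$ gives the upper bound. Conversely, given $H$, the sums $\sum_Tf(G[T+u])$ and $\sum_Tf(G[T+v])$ are independent and identically distributed integers. They have variance $O(n^{2k-3})$ by \eqref{eq:tools}. With probability at least $1/2$, each lies in a fixed interval of length $O(n^{k-3/2})$. By Cauchy--Schwarz they are equal with probability at least $cn^{3/2-k}$.

For the first assertion of Theorem~\ref{thm:main}(i), a union bound over pairs of vertices shows that it is enough to prove
\begin{equation}
\label{eq:goal}
\PP(D=0)\le n^{-5/2+o(1)}.
\end{equation}
If $F$ is connected, then $k\ge4$ and (ii) applies. If $F$ is disconnected, then its rank $r$ is at least $3$, and $1$ is active. Lemmas~\ref{lem:count} and~\ref{lem:rank} give \eqref{eq:goal} when $r\ge4$, and also when $r=3$ and $F$ contains $P_3$, for then $2$ is active.

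Only $F=3K_2$ remains. Put $\Delta=d(u)-d(v)$, and assume \eqref{eq:degrees} as before. Summing over the unordered pairs of disjoint pairs in $W$, we have
\[
D=\sum_{\{ab,a'b'\}}(\Delta-z_a-z_b-z_{a'}-z_{b'})X_{ab}X_{a'b'}.
\]
Thus $\|R_2\|_2=O(n^{2+\eps})$, and the coefficient of $X_{ab}-p$ is $p\binom{n-5}{2}(\Delta-z_a-z_b)$. This has absolute value at least $cn^2$ for some choice of colours. With overwhelming probability, $D=0$ therefore confines $Y^{(2)}$ to a slab with $w=O(n^{3\eps})$. The count in Lemma~\ref{lem:count} then saves at least as much as if $2$ were active, and \eqref{eq:goal} follows.

\begin{corollary}
\label{cor:induced}
For every graph $F$ with at least five vertices, almost all graphs are $[F]$-irregular.
\end{corollary}

\begin{proof}
Let $p=1/2$ and let $f$ be the indicator of $F$. Then $\hat f(K_k)=\pm k!/|\Aut F|$, so $k-1$ is terminal. Lemma~\ref{lem:count} gives \eqref{eq:goal} for $k\ge6$. For $k=5$, the coefficient $\hat f(K_4)$ is a positive multiple of $\sum_S(-1)^{\nu(S)}$, where $S$ ranges over the five $4$-subsets of $V(F)$ and $\nu(S)$ counts the nonedges in $S$. This sum is odd. So $3$ is active, and \eqref{eq:goal} holds again.
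\end{proof}

We do not settle the corresponding question for all patterns of order four.

\section{The three exceptional patterns}
\label{sec:exceptions}

Put $s(w)=\sum_{a\sim w}d(a)$. Counting by the edges at $w$ gives
\[
d_{P_3}(w)=\tbinom{d(w)}2+s(w)-d(w),\qquad
d_{2K_2}(w)=d(w)\bigl(|E(G)|-d(w)+1\bigr)-s(w).
\]
The next lemma therefore completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:ties}
Let $\Lambda$ be $s$ or $d_{K_3}$. With probability tending to $1$, there are distinct vertices $u,v$ of $G(n,p)$ with $d(u)=d(v)$ and $\Lambda(u)=\Lambda(v)$.
\end{lemma}

\begin{proof}
We apply the second moment method to the number $N$ of such pairs. Take one pair, two disjoint pairs, or two pairs with one common vertex. Let $U$ be the set of their vertices, and expose all edges that meet $U$. By the local limit theorem for binomial variables, there is a constant $\kappa_1>0$ such that the degrees agree within each pair with respective probabilities
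\begin{equation}
\label{eq:first}
(\kappa_1+o(1))n^{-1/2},\qquad(\kappa_1^2+o(1))n^{-1},\qquad O(n^{-1}).
\end{equation}
Classify the other vertices by their neighbourhoods in $U$. With overwhelming probability, each class has size within $n^{2/3}$ of its mean. Fix an exposure with both properties.

For $w\in U$, the variable $\Lambda(w)$ is now affine in the unexposed edges. The coefficient of $X_{ab}$ is $X_{wa}+X_{wb}$ for $s$, and $X_{wa}X_{wb}$ for $d_{K_3}$. Vertices of $U$ have degrees $pn+o(n)$ and codegrees $p^2n+o(n)$. So the conditional means of $s(w)$ and $d_{K_3}(w)$ are, up to $o(n)$,
\[
p(n-|U|-1)d(w)+pn+(|U|-1)p^2n\qquad\text{and}\qquad p\tbinom{d(w)}2.
\]

Let $\xi$ be the vector, with one or two coordinates, of the differences of $\Lambda$ along the chosen pairs. For overlapping pairs, subtract the value at the common vertex. Then $\xi$ has mean $o(n)$, and each coordinate has variance $(\sigma^2+o(1))n^2$ for a constant $\sigma>0$. For disjoint pairs the covariance is $o(n^2)$, since in the limiting distribution of the classes the two coefficients of an edge are independent with mean zero.

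Each standard basis vector is the coefficient vector of at least $cn^2$ edges. To see this, take the first vertex $w$ of the corresponding difference. For $d_{K_3}$, use edges whose ends are both adjacent in $U$ only to $w$. For $s$, use edges with one such end and one end with no neighbour in $U$. Consequently $|\EE\psi(\theta\cdot\xi)|\le\exp(-cn^2|\theta|^2)$ whenever $\|\theta\|_\infty\le1/2$.

Now use Fourier inversion, with the central limit theorem for $\xi/n$ and dominated convergence. With $\kappa_2=(2\pi\sigma^2)^{-1/2}$, the conditional probability that $\xi=0$ is, uniformly over the exposures,
\begin{equation}
\label{eq:second}
(\kappa_2+o(1))n^{-1},\qquad(\kappa_2^2+o(1))n^{-2},\qquad O(n^{-2})
\end{equation}
in the three cases. By \eqref{eq:first} and \eqref{eq:second}, $\EE N$ has order $n^{1/2}$ and $\EE N(N-1)=(1+o(1))(\EE N)^2+O(1)$. Chebyshev's inequality finishes the proof.
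\end{proof}

\section{A graded random graph}
\label{sec:graded}

We turn to Theorem~\ref{thm:all}. Let $\cF$ be the finite family of pattern functions in that theorem, where ordinary copies are counted only for patterns without isolated vertices. Call $f\in\cF$ a \emph{matching} if it counts ordinary copies of $tK_2$. For $f$ of order $k$, put $\omega=n^{k-4}$ if $f$ is a matching, and $\omega=n^{k-3}$ otherwise. Call a triple $(f,u,v)$ with $u\ne v$ \emph{relevant} unless $f$ is a matching and $d(u)\ne d(v)$.

Fix a transcendental $p\in(0,1/2)$ and put $q=1-p$. For $f\in\cF$ other than a matching, define
\[
\alpha=\hat f(K_2),\qquad
\beta=\partial_{23}f\big|_{X_{12}=X_{13}=1}-\partial_{23}f\big|_{X_{12}=X_{13}=0},
\]
with all remaining variables set to $p$. Both numbers are nonzero. For ordinary copies they are positive, because $F$ contains $P_3$. For induced copies they are positive multiples of
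\[
\frac{|E(F)|}{p}-\frac{\binom k2-|E(F)|}{q}\qquad\text{and}\qquad
\frac{3T_3}{p^3}-\frac{T_2}{p^2q}-\frac{T_1}{pq^2}+\frac{3T_0}{q^3},
\]
where $T_i$ counts the triples of $V(F)$ that span $i$ edges. Neither vanishes, since $q/p$ is transcendental.

Choose a small $\eta>0$ with $p+2\eta\le1/2$. From now on, the random graph $G$ has independent edges with
\[
\PP(X_{ab}=1)=p_{ab}:=p+\eta(a+b)/n.
\]
The constant in a term $O(\eta)$ does not depend on $\eta$. Put $I=\{1,\dots,\lfloor n^{2/3}\rfloor\}$. The first lemma is deterministic.

\begin{lemma}
\label{lem:matching}
Let $f$ be a matching, and consider any large host whose degrees are within $4\eta n$ of $pn$. If $d(u)\ne d(v)$, then $D\ne0$. If $d(u)=d(v)$, there are numbers $\lambda$ and $\lambda_0$ with $c\le\lambda=O(1)$ and $\lambda_0=O(\eta)$ such that, for all $a,b\in W$,
\[
\partial_{ab}D=-\omega\bigl(\lambda(z_a+z_b)+\lambda_0+O(1/n)\bigr).
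\]
\end{lemma}

\begin{proof}
Let $m_j(H)$ count the $j$-edge matchings of $H$, and let $m_j(H;w)$ count those that cover $w$. Choosing edges one at a time shows that $m_j(H)$ has order $n^{2j}$, and that $m_j(H;w)=(\kappa+O(\eta))n^{2j-1}$ with $\kappa$ depending only on $j$ and $p$. With $\Delta=d(u)-d(v)=\sum_wz_w$, it follows that
\[
\sum_wz_wm_j(H;w)=O\bigl(|\Delta|n^{2j-1}+\eta n^{2j}\bigr).
\]
For the pattern $tK_2$ we have
\[
D=\sum_wz_wm_{t-1}(H-w)=\Delta m_{t-1}(H)-\sum_wz_wm_{t-1}(H;w).
\]
This is nonzero when $\Delta\ne0$, since $\eta$ is small. If $\Delta=0$, then with $j=t-2$,
\begin{align*}
\partial_{ab}D&=\sum_{w\ne a,b}z_wm_j(H-a-b-w)\\
&=-(z_a+z_b)m_j(H)-\sum_wz_wm_j(H;w)+O(n^{2j-1}),
\end{align*}
because deleting $a$ and $b$ changes $m_j(H)$ by $O(n^{2j-1})$ and $m_j(H;w)$ by $O(n^{2j-2})$. Here $n^{2j}=\omega$.
\end{proof}

\begin{lemma}
\label{lem:steps}
There are constants $c_1,C_0>0$ such that, with overwhelming probability, all degrees of $G$ are within $3\eta n$ of $pn$ and every relevant triple $(f,u,v)$ has the following properties.
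\begin{enumerate}
\item[(i)] $|\partial_{ab}D|\le C_0\omega$ for all $a,b\in W$.
\item[(ii)] If $z_a=z_b=1$, then $|\partial_{ab}D|\ge c_1\omega$, with sign depending only on $f$.
\item[(iii)] There are numbers $\gamma_0,\gamma_u,\gamma_v$ with $|\gamma_u|,|\gamma_v|\ge c_1$ such that
\[
\partial_{ab}D=\omega\bigl(\gamma_0+x_a\gamma_u-y_a\gamma_v+o(1)\bigr)
\]
uniformly over $a,b\in I\cap W$ with $x_a=x_b$ and $y_a=y_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Chernoff's bound controls the degrees, and Lemma~\ref{lem:matching} then covers the matchings. For the other $f$, part (i) always holds. Given $X_{wa}$ and $X_{wb}$, the polynomial $\partial_{ab}d_f(w)$ has variance $O(\omega^2/n)$ by \eqref{eq:tools}. With overwhelming probability it is therefore within $o(\omega)$ of its conditional mean, for all distinct $w,a,b$.

That mean is obtained by substituting $p_{ij}=p+O(\eta)$ for the other variables. So the mean for $X_{wa}=X_{wb}=1$ and the mean for $X_{w'a}=X_{w'b}=0$ differ by $\binom{n-3}{k-3}(\beta+O(\eta))$, for any vertices $w,w'$. This gives (ii). If $a$ varies within $I$, then each $p_{ai}$ varies by $O(n^{-1/3})$. Thus for $a,b\in I$ the means are independent of $a,b$ up to $o(\omega)$, which gives (iii).
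\end{proof}

The next lemma is a nonlinear Erd\H os--Littlewood--Offord inequality in the spirit of Fox, Kwan and Sauermann~\cite{fks}, with an added decay factor.

\begin{lemma}
\label{lem:monotone}
Let $Z$ be a polynomial as in \eqref{eq:tools}, with $\Var Z\le\sigma^2$, and let $0<\delta\le\sigma$. Fix $N$ of the variables. Suppose that, with probability at least $1-\rho$, we have $\partial_eZ\ge\delta$ for all of them. Then for every real $\zeta$,
\[
\PP(|Z-\zeta|\le\delta)=O\Bigl(N^{-1/2}\bigl(1+|\zeta-\EE Z|/\sigma\bigr)^{-2}+\rho\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\varphi(t)$ be $(t-\zeta)/\delta$ truncated to $[-2,2]$. Let $S=\sum_e(X_e-\EE X_e)$, summed over the $N$ variables. Outside the exceptional event, each $\partial_e\varphi(Z)$ is nonnegative, and it is at least $1$ when $|Z-\zeta|\le\delta$. Hence
\[
\EE[S\varphi(Z)]=\sum_e\Var(X_e)\,\EE\,\partial_e\varphi(Z)\ge cN\,\PP(|Z-\zeta|\le\delta)-O(N\rho).
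\]
Since $\EE S=0$, Cauchy--Schwarz bounds the left side by $4\sqrt N\,\PP(\varphi(Z)\ne\varphi(\EE Z))^{1/2}$. This suffices when $|\zeta-\EE Z|<4\sigma$. Otherwise $\varphi(Z)\ne\varphi(\EE Z)$ implies $|Z-\EE Z|\ge|\zeta-\EE Z|/2$. By the fourth moment bound in \eqref{eq:tools}, that event has probability $O(\sigma^4/|\zeta-\EE Z|^4)$.
\end{proof}

\begin{lemma}
\label{lem:close}
There is a constant $C_1$ such that, for each fixed $L\ge1$, all large $n$, all $f\in\cF$ and all $u$,
\[
\sum_{v\ne u}\PP\bigl((f,u,v)\text{ is relevant and }|D_{uv}|\le L\omega\bigr)\le C_1L/n.
\]
\end{lemma}

\begin{proof}
With overwhelming probability, at least $cn^2$ pairs $a,b$ have $z_a=z_b=1$. Condition on $x,y$ and apply Lemma~\ref{lem:monotone} to $\pm D$, with these pairs as the variables and $\delta=c_1\omega$. Its hypothesis is supplied by Lemma~\ref{lem:steps}(ii). Here and below, the error terms $\rho$ average to $O(n^{-A})$ for every $A$, and we omit them.

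Suppose that $f$ is not a matching, and put $\mu=\EE(D\mid x,y)$. By \eqref{eq:tools} we may take $\sigma$ of order $n^{k-2}$. Covering $[-L\omega,L\omega]$ by $O(L)$ intervals gives
\begin{equation}
\label{eq:inner}
\PP(|D|\le L\omega\mid x,y)=O\Bigl(\frac Ln\bigl(1+|\mu|/n^{k-2}\bigr)^{-2}\Bigr).
\end{equation}
The polynomial $\mu$ in $x,y$ has variance $O(n^{2k-3})$. Its derivative in $x_a$ has mean $\binom{n-3}{k-2}(\alpha+O(\eta))$ and variance $O(n^{2k-5})$. So Lemma~\ref{lem:monotone} applies to $\pm\mu$ with $N=n-2$, $\delta=cn^{k-2}$ and $\sigma$ of order $n^{k-3/2}$. For each integer $i$ it gives
\begin{equation}
\label{eq:outer}
\PP(|\mu-i\delta|\le\delta)=O\Bigl(n^{-1/2}\bigl(1+|i\delta-\EE D_{uv}|/n^{k-3/2}\bigr)^{-2}\Bigr).
\end{equation}
By \eqref{eq:D} and the mean value theorem,
\[
\EE d_f(v+1)-\EE d_f(v)=\binom{n-2}{k-1}(k-1)\bigl(\alpha+O(\eta)\bigr)\frac\eta n.
\]
The numbers $\EE D_{uv}$ are thus monotone in $v$, with gaps at least $cn^{k-2}$. Hence the sum of \eqref{eq:outer} over $v$ is $O(1)$, uniformly in $i$. Multiplying by $(1+|i|)^{-2}$ and summing over $i$ gives $\sum_v\EE(1+|\mu|/n^{k-2})^{-2}=O(1)$. With \eqref{eq:inner} this proves the claim.

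Suppose that $f$ is a matching. Relevance is determined by $x,y$. For a relevant triple, the first application of Lemma~\ref{lem:monotone}, without the decay factor, gives $\PP(|D|\le L\omega\mid x,y)=O(L/n)$. The variable $d(u)-d(v)$ has mean $\eta(u-v)(n-2)/n$ and variance $O(n)$. Applying Lemma~\ref{lem:monotone} to it with $\delta=1$ gives $\sum_v\PP(d(u)=d(v))=O(1)$, as required.
\end{proof}

\section{Breaking the remaining ties}
\label{sec:patch}

Let $M$ be a large constant and put $L=2C_0M$. Call a relevant triple $(f,u,v)$ with $u<v$ \emph{close} if $|D_{uv}|\le L\omega$. By Lemma~\ref{lem:close}, the expected number of close triples is at most $C_2M$, where $C_2$ does not depend on $M$. We choose $M$ so that
\begin{equation}
\label{eq:M}
2|\cF|\sqrt{C_2M}\le M.
\end{equation}

A \emph{patch} $P$ is a sequence of $M$ disjoint pairs $a_1b_1,\dots,a_Mb_M$ in $I$, and $G+P$ is $G$ with all these pairs made edges. Call $P$ \emph{unsafe} if, in $G+P$, a vertex of $P$ has the same value of $d_f$ as some other vertex, for some $f\in\cF$.

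For fixed $P$, the graph $G+P$ is distributed as $G$ conditioned on the presence of $M$ given edges. So any event is at most $p^{-M}$ times as likely for $G+P$ as for $G$. By Lemmas~\ref{lem:matching}, \ref{lem:steps} and~\ref{lem:close}, a fixed $P$ is therefore unsafe with probability $O(1/n)$. It follows that, with probability at least $1/3$, the graph $G$ has all of the following properties.
\begin{enumerate}
\item[(a)] It is connected and satisfies the conclusions of Lemma~\ref{lem:steps}.
\item[(b)] It has at most $2C_2M$ close triples.
\item[(c)] The proportion of unsafe patches is at most $n^{-1/2}$.
\item[(d)] Whenever $U'\subset U\subset V(G)$ and $|U|\le4C_2M$, at least $c|I|^2$ nonadjacent pairs $a,b\in I\setminus U$ satisfy $N(a)\cap U=N(b)\cap U=U'$.
\end{enumerate}
Indeed, Markov's inequality gives (b) with probability at least $1/2$, and (c) with probability $1-o(1)$. Connectivity and (d) are overwhelming by Chernoff's bound, where $c$ depends on $M$. Fix such a $G$.

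Let $U$ be the set of vertices in close triples, and join two of them if they occur in the same close triple. This graph has at most $2C_2M$ edges, so each of its subgraphs has a vertex of degree at most $2\sqrt{C_2M}$. We can thus order $U$ so that each vertex has at most $2\sqrt{C_2M}$ earlier neighbours. In this order, choose integers $m_w\in\{0,\dots,M\}$ such that every close triple $(f,u,v)$ satisfies
\begin{equation}
\label{eq:greedy}
\bigl|D_{uv}/\omega+M\gamma_0+m_u\gamma_u-m_v\gamma_v\bigr|\ge c_1/2,
\end{equation}
where $\gamma_0,\gamma_u,\gamma_v$ are the numbers given for that triple by Lemma~\ref{lem:steps}(iii). Since $|\gamma_u|,|\gamma_v|\ge c_1$, each triple joining $w$ to an earlier vertex excludes at most one value of $m_w$. By \eqref{eq:M}, some value remains.

Consider the patches that avoid $U$, consist of nonedges, and satisfy
\[
N(a_i)\cap U=N(b_i)\cap U=\{w\in U:m_w\ge i\}\qquad(1\le i\le M).
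\]
By (d), their proportion among all patches is bounded below by a positive constant. By (c), one of them, say $P$, is not unsafe. We claim that every $d_f$ with $f\in\cF$ is injective on $G'=G+P$.

Since $P$ is not unsafe, we need only compare vertices $u<v$ outside $P$. Write $D'$ for their difference in $G'$. A derivative of $D$ in two or more pairs of $P$ is $O(n^{k-5})=o(\omega)$, so
\[
D'=D+\sum_{i=1}^M\partial_{a_ib_i}D+o(\omega).
\]
If $(f,u,v)$ is close, then Lemma~\ref{lem:steps}(iii) and \eqref{eq:greedy} give $|D'|\ge(c_1/2-o(1))\omega$. If it is relevant but not close, then Lemma~\ref{lem:steps}(i) gives $|D'|\ge(L-C_0M-o(1))\omega$. If it is not relevant, then $f$ is a matching and $u,v$ still have different degrees in $G'$, so Lemma~\ref{lem:matching} applies to $G'$. In each case $D'\ne0$. Thus $G'$ is a connected host with all the properties in Theorem~\ref{thm:all}.

It remains to count these hosts. Since $p\le p_{ab}\le1/2$, each labelled graph has probability at most $q^{\binom n2}$. So at least $\frac13q^{-\binom n2}$ graphs satisfy (a)--(d). Each $G'$ arises from at most $n^{2M}$ of them, and each isomorphism class has at most $n!$ labellings. This gives $q^{-n^2/2+o(n^2)}$ non-isomorphic hosts. The transcendental number $p$ may be taken arbitrarily close to $1/2$, and there are only $2^{\binom n2}$ labelled graphs of order $n$. This proves Theorem~\ref{thm:all}.

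\section{Disclosure and verification}

This paper was written by an AI system. The proofs use no computer calculation and no earlier existence theorem for irregular graphs. They have not been checked in a proof assistant.

\end{document}
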